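\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\cA{\mathcal A}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cQ{\mathcal Q}
\def\cW{\mathcal W}
\def\cY{\mathcal Y}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\card{\operatorname{card}}
\def\rank{\operatorname{rank}}
\def\Dim{\operatorname{Dim}}
\def\id{\operatorname{id}}
\numberwithin{equation}{section}
\title[Dimension in uniformly quasiregular dynamics]{Hausdorff and packing dimension in uniformly quasiregular dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
It is shown that for $d\geq 3$ the Julia set, the escaping set and the fast escaping set of a uniformly quasiregular self-map of $\R^d$ of transcendental type can have any Hausdorff dimension in $(1,d]$, and that the last two can have dimension~$1$. Thus the lower bound $d-1$ suggested by Bergweiler and Tsantaris fails even when the iterates have bounded dilatation. For the packing dimension this bound is proved for all such maps, and also for all quasiregular maps satisfying a mild growth condition.
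\end{abstract}
\maketitle

\section{Introduction}\label{intro}
The iteration theory of entire functions has a counterpart in $\R^d$ in which holomorphic maps are replaced by quasiregular ones; see \S~\ref{qr} for the definition. A non-constant quasiregular map $f\colon\R^d\to\R^d$ is of \emph{transcendental type} if $|f(x)|$ does not tend to $\infty$ with $|x|$. It is \emph{uniformly quasiregular} if the dilatations of its iterates $f^n$ are bounded. In the plane, the maps with both properties are the quasiconformal conjugates of transcendental entire functions.

Three sets will concern us. The \emph{escaping set} $\cI(f)$ consists of the points $x$ with $|f^n(x)|\to\infty$. Let $M^n(\cdot,f)$ be the $n$-th iterate of $r\mapsto M(r,f)=\max_{|x|=r}|f(x)|$. The \emph{fast escaping set}
\[
\cA(f)=\bigcup_{k\in\N}\{x\colon |f^{n+k}(x)|\geq M^n(R,f)\ \text{for all}\ n\in\N\}
\]
is the same for all large $R$. It is non-empty and its components are unbounded~\cite{BDF}. The \emph{Julia set} $\cJ(f)$ of a uniformly quasiregular map is the set where the iterates are not normal. For other maps we follow Bergweiler and Nicks~\cite{BN}: a point is in $\cJ(f)$ if the forward orbit of each of its neighborhoods omits only a set of capacity zero. The two definitions are consistent; see Remark~\ref{defs}. We write $\dim$ for Hausdorff dimension and $\Dim$ for packing dimension.

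For transcendental entire functions the possible values of $\dim\cJ(f)$ form the interval $[1,2]$. The lower bound is due to Baker~\cite{Baker}, the values in $(1,2)$ were obtained by Stallard~\cite{Stallard} and the value $1$ by Bishop~\cite{Bishop18}. Rempe and Stallard~\cite{RempeStallard} found the same range for $\dim\cI(f)$.

Bergweiler and Tsantaris~\cite{BT} proved that $\dim\cA(f)$ takes all values in $[1,3]$ for quasiregular self-maps of $\R^3$. They also proved that $\dim\cJ(f)\geq1$ if
\begin{equation}\label{growth}
\lim_{r\to\infty}\frac{\log\log M(r,f)}{\log\log r}=\infty ,
\end{equation}
and they suggested that $\dim\cJ(f)\geq d-1$ and $\dim\cI(f)\geq d-1$ might always hold. Their reason was that the natural candidate for small dimension, a map which is bounded outside a half-beam and resembles the second iterate of a Zorich map inside it, should have an invariant Cantor set of dimension greater than $d-1$.

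Our main purpose is to study these dimensions for uniformly quasiregular maps. Here the distortion cannot accumulate along orbits, so a small Julia set has to come from the geometry of the map itself. The uniformly quasiregular self-maps of $\R^d$ in the published literature are of polynomial type when $d\geq 3$; see~\cite{Nicks} for an account of them and \cite{BN,FN} for the question whether there are others.

\begin{theorem}\label{thm1}
Let $d\geq3$ and $\rho\in(1,d]$. There exists a uniformly quasiregular map $f\colon\R^d\to\R^d$ of transcendental type such that
\[
\dim\cJ(f)=\dim\cI(f)=\dim\cA(f)=\rho .
\]
There also exists such a map which is bounded outside a half-cylinder and satisfies $\dim\cI(f)=\dim\cA(f)=1$ and $\dim\cJ(f)\leq\rho$.
\end{theorem}

So in this class the range of $\dim\cI(f)$ and of $\dim\cA(f)$ is exactly $[1,d]$. The number $d-1$ is nevertheless a threshold.

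\begin{theorem}\label{thm2}
Let $d\geq2$ and let $f\colon\R^d\to\R^d$ be a quasiregular map of transcendental type which is uniformly quasiregular or satisfies~\eqref{growth}. Then $\Dim\cA(f)=d$. If $\dim\cJ(f)<d-1$, then $\cA(f)\subset\cJ(f)$ and hence $\Dim\cJ(f)=d$. In particular,
\[
\dim\cJ(f)\geq1\quad\text{and}\quad\Dim\cJ(f)\geq d-1 .
\]
\end{theorem}

For entire functions, packing dimension $2$ was obtained by Rippon and Stallard~\cite{RipponStallard} in the Eremenko--Lyubich class and by Bergweiler~\cite{B12} under a condition on the minimum modulus. The two theorems leave one value undecided: we do not know whether $\dim\cJ(f)=1$ occurs for a uniformly quasiregular map of transcendental type when $d\geq3$.

The proof of Theorem~\ref{thm1} has two new ingredients. The first is a map which is a M\"obius transformation outside a half-cylinder and has only boundedly many sheets per unit length near its boundary. Further sheets are created so slowly that a unit ball contains only a power of $t$ of them at the stage where the map has size~$e^t$. This is what removes the large Cantor set mentioned above. Related constructions are the map of Nicks and Sixsmith~\cite{NS} which is the identity in a half-space of $\R^3$, the interpolations in \cite{BuFN,DS}, and Bishop's folding~\cite{Bishop15}. The second ingredient is a topological conjugacy which makes the map uniformly quasiregular by straightening all inverse branches along a ray. It uses a conformal trap, an idea of Iwaniec and Martin~\cite{IM}. As in~\cite{BT}, the value of $\rho$ is determined by the density of a family of parallel tubes.

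Section~\ref{basic} collects some tools. In Section~\ref{prelim} we construct an auxiliary quasiregular map. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{proof1} and~\ref{proof2}.

\section{Basic results about quasiregular maps and dimension}\label{basic}
We write points of $\R^d$ as $x=(x',x_d)$, put $e_d=(0,1)$ and denote by $\Gamma$ the ray $\{te_d\colon t\geq0\}$. The notation $a\lesssim b$ means $a\leq Cb$ with a constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$. For a matrix $A$ we denote the operator norm by $|A|$ and put $\ell(A)=\min_{|x|=1}|Ax|$.

\subsection{Quasiregular maps}\label{qr}
A continuous map $g$ in the Sobolev space $W^1_{d,loc}$ is \emph{$K$-quasiregular} if
\[
K^{-1}|Dg|^d\leq\det Dg\leq K\ell(Dg)^d
\]
almost everywhere. The least such $K$ is the \emph{dilatation} $K(g)$. Non-constant quasiregular maps are open and discrete, and locally uniform limits of $K$-quasiregular maps are $K$-quasiregular~\cite{Rickman}.

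Away from the zeros of $g$, the function $\log|g|$ is an extremal of a variational integral whose kernel lies between $|\nabla u|^d/K$ and $K|\nabla u|^d$; see \cite[Chapter~VI]{Rickman} or \cite[Chapters 3, 6 and~14]{HKM}. Where it is positive, it therefore satisfies Harnack's inequality with constants depending only on $d$ and $K$. Testing the equation with $\varphi^du$ and with $\varphi^d((T-u)^{1-d}-T^{1-d})$ gives the following Caccioppoli inequalities.

\begin{lemma}\label{cacc}
Let $g$ be $K$-quasiregular in a domain $U$, let $c\in\R$ and $u=(\log|g|-c)^+$. Let $\varphi\geq0$ be smooth with compact support in $U$. Then
\[
\int\varphi^d|\nabla u|^d\leq d^dK^2\int u^d|\nabla\varphi|^d .
\]
If $u<T$ in $U$, then also $\int\varphi^d|\nabla\log(T-u)|^d\leq d^dK^2\int|\nabla\varphi|^d$.
\end{lemma}

\begin{lemma}\label{osc}
Let $g$ be $K$-quasiregular in $B(x,2r)$ and omit an unbounded closed connected set $X$. If $e^c\geq\dist(0,X)$, then the oscillation of $(\log|g|-c)^+$ in $B(x,r)$ is at most $C(d)K$.
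\end{lemma}
\begin{proof}
Let $\omega>0$ be this oscillation. The sets $X$ and $g(\overline B(x,r))$ both meet all spheres $\{|y|=t\}$ with $t$ in some interval $(t_0,e^\omega t_0)$. By \cite[Theorem~10.12]{Vaisala} the condenser $(g(B(x,2r)),g(\overline B(x,r)))$ has capacity at least $c(d)\omega$. By \cite[Theorem~II.10.10]{Rickman} its capacity is at most $K$ times that of $(B(0,2),\overline B(0,1))$.
\end{proof}

\subsection{Hausdorff and packing dimension}
We use two facts from \cite[Chapters~3 and~4]{Falconer}. The first is the mass distribution principle, and the second is a consequence of Baire's theorem.

\begin{lemma}\label{frostman}
If a compact set $X$ carries a probability measure $\nu$ with $\nu(B(x,r))\lesssim r^\alpha$ for $x\in X$ and small $r$, then $\dim X\geq\alpha$.
\end{lemma}

\begin{lemma}\label{baire}
Let $X\subset\R^d$ be closed and non-empty. If $X\cap B$ has upper box dimension $d$ for every open ball $B$ meeting $X$, then $\Dim X=d$.
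\end{lemma}

\subsection{Tame maps}\label{tame}
We call a Lipschitz map $g$ from a ball $B$ to $\R^d$ \emph{$L$-tame with scale $\lambda$} if $Dg$ lies almost everywhere in a convex set of matrices $A$ satisfying
\[
\det A>0\quad\text{and}\quad\lambda/L\leq\ell(A)\leq|A|\leq L\lambda .
\]
Averaging $Dg$ over segments shows that then
\[
\lambda|x-y|/L\leq|g(x)-g(y)|\leq L\lambda|x-y| .
\]
By invariance of domain, $g(B(x,r))\supset B(g(x),\lambda r/L)$ if $B(x,r)\subset B$. A map whose derivative lies within $\lambda/(2L)$ of the same convex set is $2L$-tame.

If $\rank(A_1-A_2)\leq1$, then the determinant is affine on the segment from $A_1$ to $A_2$. Suppose also that $|A_i|\leq C\lambda$ and $\det A_i\geq\lambda^d/C$. It follows that there are $L$ and $\eta>0$, depending only on $C$ and $d$, such that every Lipschitz map whose derivative lies within $\eta\lambda$ of $\{A_1,A_2\}$ is $L$-tame with scale~$\lambda$. The rank condition is preserved if both matrices are inverted or multiplied by the same matrix.

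\section{Preliminaries for the proof of Theorem~\ref{thm1}}\label{prelim}
Implied constants in this section depend only on $d$, unless stated otherwise.

\subsection{A folding map}\label{folding}
Let $\theta\geq0$, $\tau>0$ and $0\leq a\leq\tau$, and put $m=\theta+2\tau+2a$. For $0\leq x\leq1$ let
\[
\begin{aligned}
y(x)&=mx-2\min\{mx,\tau\}-2(a-m(1-x))^+,\\
q(x)&=(\tau-mx)^++(a-m(1-x))^+ .
\end{aligned}
\]
Then $y(0)=0$ and $y(1)=\theta$. We extend these functions to $\R$ so that $y(x)-\theta x$ is odd, $q$ is even, and both have period~$2$. Put $a_p=\tau$ for even $p\in\Z$ and $a_p=a$ for odd $p$. On the interval $I_p=\{x\colon|x-p|<a_p/m\}$ we have
\begin{equation}\label{Ip}
y'=-m\quad\text{and}\quad q=a_p-|y-\theta p|>0 .
\end{equation}
Between these intervals, $y'=m$ and $q=0$.

For $\zeta\in\R^{d-1}$ let $q_1\geq q_2\geq\dots\geq q_{d-1}$ be the numbers $q(\zeta_i)$ in decreasing order. We define
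\[
G(\zeta;\theta,\tau,a)=\bigl(y(\zeta_1),\dots,y(\zeta_{d-1}),\ \tau-2(q_1-q_2+q_3-\cdots)\bigr)
\]
and $W=G-(\theta\zeta,0)$. The map $W$ is periodic in $\zeta$. As a function of $(\theta,\tau,a)$ it is homogeneous of degree~$1$ and has Lipschitz constant $\lesssim1$. The periodic function $y(x)-\theta x$ has slope at most $4\tau$, so $|W|\lesssim\tau$. Comparing slopes and the intervals $I_p$ we see that
\begin{equation}\label{double}
W(\zeta;\theta,\tau,\tau)=W(2\zeta;\theta/2,\tau,0).
\end{equation}

We regard $\tau$ as time and let the odd intervals appear at a time $\sigma\geq0$. To this end put
\[
a(\tau,\sigma)=\min\left\{\tau,\left(1+\frac1{4d}\right)(\tau-\sigma)^+\right\}\quad\text{and}\quad N=4d+1 .
\]
Then $a=0$ for $\tau\leq\sigma$ and $a=\tau$ for $\tau\geq N\sigma$.

\begin{lemma}\label{frozen}
Fix $\theta$ and $\sigma$, and consider $G(\zeta;\theta,\tau,a(\tau,\sigma))$ as a function of $(\zeta,\tau)$. Let $\Delta$ be the matrix with columns $m^{-1}\partial G/\partial\zeta_i$ and $\partial G/\partial\tau$. Then $|\Delta|\lesssim1$ and $\det\Delta\geq1/2$ almost everywhere.
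\end{lemma}
\begin{proof}
The first estimate follows from the Lipschitz property of $W$ and from $|y'|,|q'|\leq m$. Suppose that exactly $j$ of the $\zeta_i$ lie in $\bigcup I_p$. The upper left block of $\Delta$ is diagonal, with $j$ entries $-1$ and the others $1$. Hence $\det\Delta$ is $(-1)^j$ times the derivative of the last component of $G$ with respect to $\tau$ along a curve on which all $y(\zeta_i)$ are constant. By~\eqref{Ip}, the derivatives of $q_1,\dots,q_j$ along this curve lie in $[1,1+1/(4d)]$, while the other $q_i$ vanish. So the derivative of the last component differs from $(-1)^j$ by at most $1/2$.
\end{proof}

Next we look for a direction which stays away from the branch values of the model map
\[
H(\zeta,t)=G(\zeta;0,e^t,a(e^t,1)),\qquad(\zeta,t)\in\R^{d-1}\times\R .
\]

\begin{lemma}\label{generic}
There exist $u_0\in\R^{d-1}$ with $|u_0|<1$ and $\gamma_0>0$ such that for every $\eta>0$ the following holds for all small $\kappa>0$. Suppose that $H(z)\neq0$ makes an angle less than $\gamma_0$ with $(u_0,1)$, and put $\varrho=e^{-z_d}|H(z)|$. Then there are matrices $A_1,A_2$ with
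\[
\rank(A_1-A_2)\leq1,\quad|A_i|\lesssim1,\quad\det A_i\gtrsim1
\]
such that $e^{-z_d}DH$ lies within $\eta$ of $\{A_1,A_2\}$ almost everywhere in $B(z,\kappa\varrho)$.
\end{lemma}
\begin{proof}
The map $e^{-t}H$ is bounded and periodic in $\zeta$. It is independent of $t$ for $t\leq0$ and for $t\geq\log N$. So we may assume that $z$ lies in a fixed compact box. In a larger box we use the bi-Lipschitz coordinates $(m\zeta,\tau)$, where $\tau=e^t$. There is a finite triangulation such that, in these coordinates, $H$ and $m$ are affine on each simplex. Let $\Sigma$ be its $(d-2)$-skeleton.

The set $H(\Sigma)$ lies in finitely many hyperplanes through the origin. Choose $(u_0,1)$ outside these hyperplanes and $\gamma_0$ small. Then $\dist(H(z),H(\Sigma))\gtrsim\varrho$ and hence $\dist(z,\Sigma)\gtrsim\varrho$. For small $\kappa$ the ball $B(z,\kappa\varrho)$ therefore meets at most one $(d-1)$-dimensional face. On each closed simplex $H$ is a smooth function of $(\zeta,t)$. If the ball meets a face, let $A_1$ and $A_2$ be the one-sided values of $e^{-z_d}DH$ at a point of the intersection. They agree on the tangent space of the face. Otherwise let $A_1=A_2=e^{-z_d}DH(z)$. The bounds follow from Lemma~\ref{frozen}.
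\end{proof}

\subsection{Definition of $F$}\label{defF}
Let $\eps>0$ be small. Implied constants are independent of $\eps$ until we fix it in Lemma~\ref{branches}. For $\xi\in\R^{d-1}$ and $t\geq0$ put $\tau=e^t-1$ and
\[
r=\sqrt{1+\eps^2|\xi|^2},\qquad h=1+\frac r{(1+t)^2},\qquad Y=r+\eps t+\frac{\eps rt}{1+t}.
\]
Then $\partial Y/\partial t=\eps h$ and
\begin{equation}\label{cell}
(1+t)^{-2}\lesssim h/Y\lesssim1 .
\end{equation}
The map $\Psi(\xi,t)=(\xi/Y,(\log Y-1)/\eps)$ is a diffeomorphism from $\R^{d-1}\times[0,\infty)$ onto the tube
\[
V_0=\{x\colon\eps^2|x'|^2+e^{-2-2\eps x_d}\leq1\},
\]
which contains the $1/(2\eps)$-neighborhood of $\Gamma$. For column vectors $u,w\in\R^{d-1}$ let
\[
\Lambda(u,w)=\begin{pmatrix}I&-u\\0&1\end{pmatrix}\begin{pmatrix}I&0\\w^T&1\end{pmatrix}.
\]
A computation gives
\begin{equation}\label{DPsi}
\left(h\frac{\partial\Psi}{\partial\xi},\frac{\partial\Psi}{\partial t}\right)=\frac hY\,\Lambda\!\left(\frac{\eps\xi}Y,\frac{\nabla_\xi Y}\eps\right),
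\end{equation}
and both arguments of $\Lambda$ have norm at most $2$. For $t=0$ both are equal to $v=\eps\xi/r$.

We now arrange the folds so that their spacing in the variable $\xi$ is comparable to $h$. For $k\geq0$ put
\[
\sigma_k(\xi)=\left(\exp\!\left(c_0\bigl(\sqrt{2^{1-k}r}-1\bigr)\right)-1\right)^+,
\]
where $\exp(c_0(\sqrt2-1))=4N$, and put $\sigma_{-1}=\infty$. Then $\sigma_{k-1}\geq4N\sigma_k$ and $\sigma_0\geq1$, while $\sigma_k=0$ if $2^k\geq2r$. Choose $\tau_*=\tau_*(\eps)$ and a smooth function $\chi(\tau)\in[0,1]$ with $\chi=1$ for $\tau\leq1/\eps$, $\chi=0$ for $\tau\geq\tau_*$, and $|\chi'|\leq\eps/(1+\tau)$. For $\tau>0$ we define
\begin{equation}\label{defW}
\cW(\xi,\tau)=W\bigl(2^{-k}\xi;\,2^k\chi/r,\,\tau,\,a(\tau,\sigma_k)\bigr)
\quad\text{if}\ N\sigma_{k+1}\leq\tau\leq\sigma_{k-1}.
\end{equation}
Only the ranges belonging to consecutive values of $k$ overlap, and there the formulas agree by~\eqref{double}. We put $\cW(\xi,0)=0$.

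The \emph{index} of $(\xi,\tau)$ is the least $k\geq0$ with $2N\sigma_{k+1}\leq\tau$. It satisfies $\tau<\sigma_{k-1}/2$, so~\eqref{defW} holds with this $k$ near the point. From $\tau\geq\sigma_{k+1}$ we get $r/2^k\lesssim(1+t)^2$. If $k\geq1$, then $\tau<2N\sigma_k$, which gives $2^k<2r$ and $(1+t)^2\lesssim r/2^k$. Since $|\nabla r|\leq\eps$, the index thus satisfies
\begin{equation}\label{index}
2^k\asymp h,\quad2^k\leq2r,\quad2^k|\nabla\log(1+\sigma_j)|\lesssim\eps\quad\text{for}\ |j-k|\leq1,\ j\geq 0 .
\end{equation}
In particular, the slope $m=2^k\chi/r+2\tau+2a$ satisfies $m\asymp1+\tau$.

Let $S\subset\R^d$ be a set containing $0$ such that $s_d\geq0$ for $s\in S$ and such that the projections $s'$ of distinct points are at least $3/\eps$ apart. Let $V$ be the union of the disjoint tubes $s+V_0$ with $s\in S$. Then $V$ is closed and $\dist(\partial V,\Gamma)\geq1/(2\eps)$. No constant below depends on $S$.

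Consider the sense-preserving M\"obius transformation $\iota(x)=(x',-x_d)/|x|^2$. For $x\notin\Gamma$ let $u_\chi(x)$, $0\leq\chi\leq1$, traverse the shortest spherical arc from $-e_d$ to $x/|x|$ at constant speed. The rotation $\Theta(x,\chi)=D\iota(u_\chi(x))$ satisfies
\[
\Theta(x,0)=I,\quad\Theta(x,1)=|x|^2D\iota(x),\quad|\partial_\chi\Theta|\lesssim1,\quad|\nabla_x\Theta|\lesssim\frac1{\dist(x,\Gamma)}.
\]
In the tube $s+V_0$ we put $b=s+\Psi(\xi,0)$, $\mu=|b|^{-2}$ and
\[
A=\Theta(b,\chi)\,\Lambda\bigl(\chi v+(1-\chi)u_0,\,\chi v\bigr).
\]
Finally we define
\begin{equation}\label{F}
F(x)=\begin{cases}\iota(b)+\mu A\,\cW(\xi,\tau)&\text{if}\ x=s+\Psi(\xi,t),\\ \iota(x)&\text{if}\ x\notin V.\end{cases}
\end{equation}
This map is continuous. We have $|F|\leq2\eps$ outside $V$, and $|F-\iota(b)|\lesssim\mu\tau$ in $V$. For $x\in V$ we put
\[
\lambda(x)=\frac h{\mu e^tY}.
\]

\begin{lemma}\label{Fqr}
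If $\eps$ is small, then $F$ is locally Lipschitz and quasiregular, and $|DF|\asymp\ell(DF)\asymp1/\lambda$ almost everywhere in $V$.
\end{lemma}
\begin{proof}
Regard $F$ as a function of $(\xi,\tau)$ and let $k$ be the index. We claim that
\begin{equation}\label{DF}
\left(\frac{2^k}m\frac{\partial F}{\partial\xi},\frac{\partial F}{\partial\tau}\right)=\mu A\,(\Delta+O(\eps)),
\end{equation}
with $\Delta$ as in Lemma~\ref{frozen}. The function $G(\zeta;\theta,\tau,a(\tau,\sigma))$ is locally given by finitely many polynomials in all its variables, so we may apply the chain rule piece by piece.

By~\eqref{DPsi} and~\eqref{index} we have $2^k|\partial b/\partial\xi|\lesssim1$. Since $\dist(b,\Gamma)\geq1/(2\eps)$, the $\xi$-derivatives of $\log\mu$, $A$ and $2^k\chi/r$ are $O(2^{-k}\eps)$. Their $\tau$-derivatives are $O(\eps/m)$. Moreover, $a(\tau,\sigma_k)$ depends on $\sigma_k$ only where $\sigma_k\leq\tau$, so its $\xi$-derivative is $O(2^{-k}m\eps)$. As $|\cW|\lesssim m$, all these derivatives contribute $O(\mu\eps)$ to the left side of~\eqref{DF}.

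What remains is $\mu A\Delta$ and, in the $i$-th column with $i<d$, the term
\[
\frac{2^k\mu}{mr}\bigl(\Theta(b,1)\Lambda(v,v)-\chi A\bigr)e_i ,
\]
which comes from $\iota(b)$ and from $W-G$. This term vanishes if $\chi=1$. Otherwise $m\geq1/\eps$, and it is $O(\mu\eps)$. This proves~\eqref{DF}. The lemma follows from~\eqref{DF}, \eqref{DPsi} and Lemma~\ref{frozen}, since $2^k\asymp h$ and $m\asymp e^t=d\tau/dt$.
\end{proof}

\subsection{Estimates for the inverse branches of $F$}
\begin{lemma}\label{branches}
One can choose $\eps$ and constants $L,\gamma,R_0$, all depending only on $d$, with the following property. Let
\[
\Omega=\{p\colon|p'|<\gamma p_d,\ p_d>R_0\}.
\]
If $F(x)=p\in\Omega$, then $x\in V$ and $\lambda(x)|p|\lesssim1$, and $F^{-1}$ has a branch in $B(p,\gamma|p|)$ which maps $p$ to $x$ and is $L$-tame with scale $\lambda(x)$.
\end{lemma}
\begin{proof}
If $R_0$ is large in terms of $\eps$, then $x\in V$ and $\tau\geq2\tau_*$ at $x$. Let $k$ be the index of $x$. Then $\sigma_k\geq1$ at $x$. We use the coordinates
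\[
z=\bigl(2^{-k}\xi,\log(\tau/\sigma_k(\xi))\bigr),
\]
and we let $z^0$ correspond to $x$. By~\eqref{index}, formula~\eqref{defW} holds with this $k$ and with $\chi=0$ throughout $B(z^0,1/4)$. With $\Lambda_0=\Lambda(u_0,0)$ we obtain there
\begin{equation}\label{local}
F=\iota(b)+\mu\sigma_k\Lambda_0H(z),\qquad D_zF=\mu\tau\Lambda_0\bigl(e^{-z_d}DH(z)+O(\eps)\bigr).
\end{equation}
Since $\Lambda_0$ maps $(u_0,1)$ to $e_d$, Lemma~\ref{generic} applies at $z^0$ if $\gamma$ is small and $R_0$ is large. Here $|p|/(\mu\tau)\asymp\varrho\lesssim1$, so $\lambda(x)|p|\lesssim1$ by~\eqref{cell}.

In $B(z^0,\kappa\varrho)$ the matrix $D_zF$, divided by the value of $\mu\tau$ at $x$, lies within $O(\eta+\kappa+\eps)$ of $\{\Lambda_0A_1,\Lambda_0A_2\}$. By~\eqref{DPsi} and~\eqref{index}, the derivative of the map from $z$ to the corresponding point of $V$ is constant in this ball up to a factor $I+O(\kappa+\eps)$. It has positive determinant and singular values comparable to $h/Y$. Now choose $\eta$, $\kappa$ and $\eps$ small and apply \S~\ref{tame}. First, $F$ is tame as a function of $z\in B(z^0,\kappa\varrho)$. Thus it is injective there and covers $B(p,\gamma|p|)$ if $\gamma$ is small. Second, the derivative of the resulting branch, divided by $\lambda(x)$, is again close to a pair of matrices as in \S~\ref{tame}. So this branch is $L$-tame.
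\end{proof}

From now on $\eps$ is fixed. By the lemma, $F\colon F^{-1}(\Omega)\to\Omega$ is a covering. As $\Omega$ is convex, each component of $F^{-1}(\Omega)$ is mapped homeomorphically onto $\Omega$. Since $\eps t\leq Y\leq e^{1+\eps x_d}$ in $V$, we also have
\begin{equation}\label{MF}
\log\log M(r,F)\lesssim r\quad\text{for large}\ r .
\end{equation}
The next lemma is the reason why the Julia set will be small.

\begin{lemma}\label{sum}
Let $p\in\Omega$, $y\in\R^d$ and $1\leq\alpha\leq d$. Then
\[
\sum_{x\in F^{-1}(p)\cap B(y,1)}\lambda(x)^\alpha\lesssim|p|^{-\alpha}\bigl(\log|p|+\log(2+|y|)\bigr)^{2d+1}.
\]
\end{lemma}
\begin{proof}
Let $x$ occur in the sum, and use the notation of the last proof. We first show that $B(z^0,1/8)$ contains only boundedly many preimages of $p$. The corresponding branches map $B(p,\gamma|p|)$ onto disjoint sets. In the coordinates $z$, each of these sets meets $B(z^0,1/4)$ in measure $\gtrsim\varrho^d$, and $e^{-z_d}|H|\lesssim\varrho$ on these intersections by~\eqref{local}. But $H$ is affine and non-degenerate on the simplices in the proof of Lemma~\ref{generic}. So the last inequality holds only on a subset of $B(z^0,1/4)$ of measure $\lesssim\varrho^d$. This gives the bound.

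By~\eqref{cell}, the ball $B(z^0,1/8)$ corresponds to a set containing a ball around $x$ of radius comparable to $(1+t)^{-2}$. Hence the number of terms with $l\leq t<l+1$ is $\lesssim(1+l)^{2d}$. The point $b$ lies in the same tube as $x$ and $b_d\leq x_d$, so $|b|\lesssim2+|y|$. The sum is therefore at most a constant times
\[
\sum_{l=0}^\infty(1+l)^{2d}\min\left\{|p|^{-1},(2+|y|)^2e^{-l}\right\}^\alpha,
\]
and the conclusion follows.
\end{proof}

\begin{lemma}\label{many}
Let $C_0>0$ and let $u$ be large in terms of $C_0$. Let $s\in S$ with $|s|\leq u$, and put $y=s+ue_d$ and $Y_0=e^{\eps u}$. Then there is a set $Z\subset B(y,1/2)$ with $\card Z\asymp Y_0^d$, whose points are at least $C_0/Y_0$ apart, such that
\[
\dist(F(x),\Gamma)\leq1,\qquad\log|F(x)|\asymp Y_0,\qquad\lambda(x)|F(x)|\asymp1/Y_0
\]
for $x\in Z$. Only the constants in the estimate for $\card Z$ depend on $C_0$.
\end{lemma}
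\begin{proof}
In $B(y,1/2)$ we have $Y\asymp Y_0$ and $r\leq1+\eps Y/2$. Hence $t\asymp Y_0$ and $h\asymp1$, while $\log\sigma_0\lesssim\sqrt{Y_0}$ and $|\log\mu|\lesssim\log u$. It follows that $\cW=G(\xi;0,\tau,\tau)$ there. This takes the value $\tau(u_0,1)$ for all $\xi$ in a translate $\xi_0+\Z^{d-1}$ of the integer lattice, and then $F=\iota(b)+\mu\tau e_d$. By~\eqref{DPsi}, the derivative of $x\mapsto(\xi,t)$ has singular values comparable to $Y_0$ in $B(y,1/2)$. So for a large integer $j=j(C_0)$ we may take the points with $(\xi-\xi_0,t)\in j\Z^d$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{proof1}
\subsection{Straightening along a ray}
Let $\Gamma_r$ be the open $r$-neighborhood of $\Gamma$.

\begin{lemma}\label{straight}
Given $L\geq1$ and $\eta>0$, there exist $\delta\in(0,1/8)$ and $L_1\geq1$ with the following property. Let $\psi\colon\Gamma_2\to\R^d$ be injective, and $L$-tame in $B(p,2)$ for each $p\in\Gamma$. Then there is an $L_1$-bi-Lipschitz homeomorphism $\beta$ of $\R^d$, with $\beta=\id$ outside $\Gamma_1$ and $|\beta-\id|\leq1/4$, such that $\varphi=\psi\circ\beta$ satisfies
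\begin{equation}\label{flat}
|Q_p^{-1}D\varphi-I|\leq\eta\quad\text{a.e.\ in}\ B(p,2\delta)
\end{equation}
for each $p\in\Gamma$, where $Q_p$ is a positive multiple of a rotation.
\end{lemma}
\begin{proof}
Let $\lambda_p$ be the scale of $\psi$ in $B(p,2)$. We first make $\psi$ smooth near $\Gamma$. Let $\tilde\psi$ be its mollification at radius $1/(16L^2)$. Let $\chi_1$ be a cut-off function with $\chi_1=1$ in $\Gamma_{1/2}$, $\chi_1=0$ outside $\Gamma_{3/4}$ and $|\nabla\chi_1|\leq4$. Put $\psi_1=\psi+\chi_1(\tilde\psi-\psi)$. In $B(p,1)$ we have $|\tilde\psi-\psi|\leq\lambda_p/(16L)$, and $D\psi_1$ lies within $\lambda_p/(4L)$ of the convex set associated with $\psi$. So $\psi_1$ is $2L$-tame there.

Hence $\beta_1=\psi^{-1}\circ\psi_1$ is well defined, is locally $2L^2$-bi-Lipschitz, and moves points by at most $1/8$. We extend it by the identity. It is a proper local homeomorphism of $\R^d$, hence a homeomorphism, and hence globally bi-Lipschitz. In $B(p,1/2)$ we have $|D^2\psi_1|\lesssim\lambda_p$, where constants now depend on $d$ and $L$.

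Apply the Gram--Schmidt process to the columns of $D\psi_1(te_d)$, starting with the last one. This gives triangular matrices $U(t)$ with positive diagonal and $U(t)e_d=e_d$ such that $Q_{te_d}=D\psi_1(te_d)U(t)$ is a positive multiple of a rotation. Put $U(t)=U(0)$ for $t<0$. Then $U$, $U^{-1}$ and $U'$ are bounded.

Let $\kappa>0$. For small $\delta$ there is a Lipschitz function $\chi_2(t)\in[0,1]$ with $\chi_2=1$ for $t\leq2\delta$, $\chi_2=0$ for $t\geq\kappa$, and $|t\chi_2'(t)|\leq\kappa$. Put
\[
\beta_2(x)=x+\chi_2(\dist(x,\Gamma))\,(U(x_d)-I)x .
\]
Since $(U-I)x=(U-I)(x',0)$ and $|x'|\leq\dist(x,\Gamma)$, we have
\[
|\beta_2-\id|\lesssim\kappa\quad\text{and}\quad D\beta_2=(1-\chi_2)I+\chi_2U+O(\kappa).
\]
The main term is continuous, bounded and triangular, with diagonal entries bounded below. Fix $\kappa$ small. As before, $\beta_2$ is then a bi-Lipschitz homeomorphism, with a constant independent of $\delta$. In $B(p,2\delta)$ we have $D(\psi_1\circ\beta_2)=Q_p+O(\delta\lambda_p)$. So $\beta=\beta_1\circ\beta_2$ has the required properties if $\delta$ is small.
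\end{proof}

\subsection{Definition of $f$}\label{deff}
Let $L$ and $\Omega$ be as in Lemma~\ref{branches}. Let $\delta$ and $L_1$ be the constants that Lemma~\ref{straight} gives for $4L$ and $\eta=1/(8L^2)$. Fix a small $\gamma_1=\gamma_1(d)>0$, and for large $R$ put
\[
E(x)=Re^{\gamma_1x_d}(\gamma_1x',1)\quad\text{and}\quad D=E(\Gamma_2)\subset\Omega .
\]

Let $\rho\in[1,d]$. For $l\in\N$ put
\[
k_l=\left\lfloor\left(2^{l(\rho-1)}l^{-4d-4}\right)^{1/(d-1)}\right\rfloor\quad\text{and}\quad S_l=\left\{2^l(1+i/k_l)\colon0\leq i<k_l\right\}^{d-1}.
\]
Choose $l_0\geq2$ so large that the points of $S'=\{0\}\cup\bigcup_{l\geq l_0}S_l$ are at least $3/\eps$ apart. We use the map $F$ belonging to
\[
S=\{(s',4|s'|/(\gamma_1\delta))\colon s'\in S'\}.
\]
For $\rho=1$ this is $S=\{0\}$. Put
\[
f_0(x)=F(x-Re_d)\quad\text{and}\quad V'=V+Re_d .
\]
From now on, implied constants may depend on $\rho$ but not on $R$.

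For large $R$ we have $V'\subset E(\Gamma_\delta)$. Outside $V'$ the map $f_0$ is a M\"obius transformation with values in $B(0,1)$. This ball is disjoint from $D$, and $f_0$ is a contraction there. We call $B(0,1)$ the \emph{trap}.

Let $g_j\colon D\to V'$, $j\in\N$, be the branches of $f_0^{-1}$, and put $\lambda_j(p)=\lambda(g_j(p)-Re_d)$. For the rest of this subsection we identify $D$ with $\Gamma_2$ by means of the quasiconformal map $E$. Then the $g_j$ map $\Gamma_2$ onto disjoint subsets of $\Gamma_\delta$. In each ball $B(p,2)$ with $p\in\Gamma$, the derivative of $E$ is a constant multiple of $I+O(\gamma_1)$. So Lemma~\ref{branches} shows that, for small $\gamma_1$, the $g_j$ are $2L$-tame in these balls and have Lipschitz constant $\lesssim1/R$. We take $R$ so large that this constant is at most $\min\{\delta/4,1/(2L_1)\}$.

For each finite word $\omega=j_1\dots j_n$ put $g_\omega=g_{j_1}\circ\dots\circ g_{j_n}$. We define injective maps $\varphi_\omega$ on $\Gamma_2$ satisfying~\eqref{flat} by induction, starting with $\varphi_\emptyset=\id$. Suppose that $\varphi_\omega$ has been defined, and let $j\in\N$. Each set $g_j(B(p,2))$ lies in a ball $B(\tilde p,2\delta)$ with $\tilde p\in\Gamma$. By~\eqref{flat}, the map $\varphi_\omega\circ g_j$ is thus $4L$-tame in $B(p,2)$. Lemma~\ref{straight} gives a homeomorphism $\beta_{\omega j}$ such that
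\[
\varphi_{\omega j}=\varphi_\omega\circ g_{\omega j}^*,\quad\text{where}\quad g^*_{\omega j}=g_j\circ\beta_{\omega j},
\]
again satisfies~\eqref{flat}. Being the composition of a locally $4L$-tame map and an $L_1$-bi-Lipschitz map, each $\varphi_\omega$ is quasiconformal in $\Gamma_2$ with dilatation bounded independently of $\omega$. If $\omega$ has length $n$, then $g_\omega$ and $\varphi_\omega$ are $2^{-n}$-Lipschitz.

The components of $f_0^{-n}(D)$ are the sets $g_\omega(D)$ with $\omega$ of length $n$. Let $\pi_n=g_\omega\circ\beta_\omega\circ g_\omega^{-1}$ in $g_\omega(D)$ and $\pi_n=\id$ elsewhere. Then $\pi_n$ is the identity outside the closed set $f_0^{-n}(\overline{\Gamma_1})$, so it is a locally bi-Lipschitz homeomorphism of $\R^d$. Put $\Phi_0=\id$ and $\Phi_n=\Phi_{n-1}\circ\pi_n$. By induction,
\begin{equation}\label{Phin}
\Phi_n=\varphi_\omega\circ f_0^n\quad\text{in}\ g_\omega(D).
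\end{equation}
Hence $|\Phi_n-\Phi_{n-1}|\leq2^{-n}$ and $|\Phi_n^{-1}-\Phi_{n-1}^{-1}|\leq2^{-n}$ in $\Gamma_2$. So $\Phi_n$ and $\Phi_n^{-1}$ converge to mutually inverse homeomorphisms $\Phi$ and $\Phi^{-1}$ of $\R^d$, which are the identity outside $V'$. We define
\[
f=\Phi\circ f_0\circ\Phi^{-1}.
\]

\begin{lemma}\label{uqr}
The map $f$ is uniformly quasiregular and of transcendental type.
\end{lemma}
\begin{proof}
The iterate $f^k$ is the locally uniform limit of the locally Lipschitz maps $\Phi_n\circ f_0^k\circ\Phi_{n+k}^{-1}$ as $n\to\infty$. It suffices to bound their dilatation independently of $n$ and $k$. Consider such a map near a point $\Phi_{n+k}(y)$. If $y\notin D$, it is a M\"obius transformation there. Otherwise let $l\leq n+k$ be maximal with $f_0^l(y)\in D$, say $y\in g_\omega(D)$ with $\omega=j_1\dots j_l$. Then $\Phi_{n+k}=\Phi_l$ near $y$.

If $l\geq k$, then by~\eqref{Phin} our map is locally $\varphi_{j_{k+1}\dots j_l}\circ\varphi_\omega^{-1}$. If $l<k$, it is locally $f_0^{k-l-1}\circ f_0\circ\varphi_\omega^{-1}$, and $f_0^{k-l-1}$ is a M\"obius transformation near $f_0^{l+1}(y)$ because this point is not in $D$. In both cases the dilatation is bounded. Finally, $f$ is non-constant and bounded outside $V'$, so it is of transcendental type.
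\end{proof}

We call a sequence $(x_n)_{n\geq0}$ in $D$ a \emph{chain} if there are $j_1,j_2,\dots$ with $x_{n-1}=g^*_{j_1\dots j_n}(x_n)$ for all $n\geq1$. All points of a chain lie in $V'$.

\begin{lemma}\label{chains}
The Julia set of $f$ contains $\cI(f)$ and consists of the initial points of chains. In the original coordinates, every chain satisfies $|f^n(x_0)|\asymp|x_n|$.
\end{lemma}
\begin{proof}
Let $X=\bigcap_nf_0^{-n}(D)$. Its complement is the attracting basin of the fixed point in the trap. This basin contains $g_\omega(\Gamma_2\setminus\Gamma_\delta)$ for all $\omega$, and the $g_\omega$ contract, so $X$ is its boundary. A quasiregular limit of iterates which is constant on a dense set is constant. Hence $\cJ(f)=\Phi(X)\supset\cI(f)$.

The homeomorphism $\Phi_n^{-1}\circ\Phi$ is the identity outside $f_0^{-n}(\Gamma_\delta)$ and thus preserves each component of $f_0^{-n}(D)$. So $\Phi(g_\omega(D))=\varphi_\omega(D)$ by~\eqref{Phin}. It follows that $\Phi(X)$ is the set of initial points of chains.

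For a chain we have $|x_{n-1}-g_{j_n}(x_n)|\leq1/8$ in the coordinates of $\Gamma_2$. So $y_k=\lim_{n\to\infty}g_{j_{k+1}\dots j_n}(x_n)$ exists, and $|y_k-x_k|\leq1/4$. By~\eqref{Phin} we have $y_0=\Phi^{-1}(x_0)$, and hence $f^k(x_0)=\Phi(y_k)$. This point has distance less than $2$ from $x_k$ in $\Gamma_2$. Applying $E$ gives the last assertion.
\end{proof}

We return to the original coordinates. For $p\in E(\Gamma)$ the ball $D_p=B(p,\gamma_1|p|/2)$ is contained in $E(B(E^{-1}(p),1))$. Lemma~\ref{branches} and the properties of the $\beta_\omega$ show that for $x,y\in D_p$
\begin{equation}\label{bilip}
\begin{aligned}
|g^*_{\omega j}(x)-g^*_{\omega j}(y)|&\asymp\lambda_j(p)|x-y|,\\
|g^*_{\omega j}(x)-g_j(p)|&\lesssim\lambda_j(p)|p|\lesssim1 .
\end{aligned}
\end{equation}

\subsection{The upper bound for the dimension}
Let $\cQ$ be the set of unit lattice cubes which meet $V'$. For $Q\in\cQ$ choose $p_Q\in E(\Gamma)$ with $Q\subset D_{p_Q}$. For $1\leq\alpha\leq d$ put
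\[
\Sigma_\alpha=\sum_{Q\in\cQ}|p_Q|^{-\alpha}(\log|p_Q|)^{4d+2}.
\]
Fix $Q_0\in\cQ$. Given $Q_1,\dots,Q_n$ and $j_1,\dots,j_n$, consider the initial points of the chains which begin with these indices and satisfy $x_k\in Q_k$ for $0\leq k\leq n$. By~\eqref{bilip} they form a set of diameter at most
\[
\sqrt d\,\prod_{k=1}^nC\lambda_{j_k}(p_{Q_k}),
\]
and each factor of the product is at most $1/2$ if $R$ is large. These sets cover $\cJ(f)\cap Q_0$. Such a set is empty unless $g_{j_k}(p_{Q_k})$ is within a bounded distance of $Q_{k-1}$ for all $k$. By Lemma~\ref{sum}, the sum of $\lambda_{j_k}(p_{Q_k})^\alpha$ over the indices $j_k$ with this property is
\[
\lesssim|p_{Q_k}|^{-\alpha}\bigl(\log|p_{Q_k}|\cdot\log|p_{Q_{k-1}}|\bigr)^{2d+1}.
\]
So the sum of the $\alpha$-th powers of the diameters is at most $C(Q_0)(C_1\Sigma_\alpha)^n$, with $C_1$ independent of $R$. We conclude that
\begin{equation}\label{upperJ}
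\dim\cJ(f)\leq\alpha\quad\text{if}\ C_1\Sigma_\alpha<1 .
\end{equation}
The chain of an escaping point eventually avoids any given finite set of cubes. There are only countably many choices for the preceding cubes and indices. So the same argument applies with a tail of the series in place of $\Sigma_\alpha$, and
\begin{equation}\label{upperI}
\dim\cI(f)\leq\alpha\quad\text{if}\ \Sigma_\alpha<\infty .
\end{equation}

Note that $|p_Q|\geq R$ for all $Q$. If $\rho>1$, the number of cubes with $|p_Q|\leq2^l$ is $\lesssim2^{l\rho}l^{-4d-4}$. Thus $\Sigma_\rho\lesssim\sum_{2^l\geq R}l^{-2}$, and~\eqref{upperJ} gives $\dim\cJ(f)\leq\rho$ for large $R$.

If $\rho=1$, this number is $\lesssim2^l$. For every $\alpha>1$ the sum $\Sigma_\alpha$ is then finite and tends to $0$ as $R\to\infty$. So $\dim\cI(f)\leq1$ by~\eqref{upperI}, and $\dim\cJ(f)$ is as close to $1$ as we please for large $R$. Since $\cA(f)$ contains continua and $V'$ is a single tube, this proves the second assertion of Theorem~\ref{thm1}.

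\subsection{Proof of the lower bound}
Let $1<\alpha<\rho$. As $\cA(f)\subset\cI(f)\subset\cJ(f)$, it remains to show that $\dim\cA(f)\geq\alpha$. Following McMullen~\cite{McMullen} and~\cite{BT}, we distribute a measure on nested sets.

Let $p\in E(\Gamma)$ with $|p|$ large. Choose $l$ with $2^l\asymp|p|$ such that $|s|+R\leq|p|/4$ for all $s\in S$ with $s'\in S_l$. Let $\cY(p)$ be the set of points $y\in S_l\times4\Z$ with $|p|\leq y_d\leq(1+\gamma_1/8)|p|$. The balls $B(y,2)$ with $y\in\cY(p)$ are disjoint and lie in $D_p$. We have $k_l^{d-1}\geq|p|^{\alpha-1}$ for large $|p|$. So the proportion of $\cY(p)$ that lies in a ball of radius $u\in[1,|p|]$ is
\begin{equation}\label{prop}
\lesssim\frac u{|p|}\left(\frac u{|p|}+\frac1{k_l}\right)^{d-1}\lesssim\left(\frac u{|p|}\right)^\alpha .
\end{equation}

We construct a tree whose vertices are pairs $(\omega,y)$, where $\omega$ is a word and $y$ lies in some $\cY(p)$. The root is $(\emptyset,y)$ with $|y|$ large. Let $(\omega,y)$ be a vertex. Lemma~\ref{many}, translated by $Re_d$, gives a set $Z\subset B(y,1/2)$ and a number $Y_0$ with $\log Y_0\asymp|y|$. For $x\in Z$ choose $j$ with $x=g_j(f_0(x))$ and $p\in E(\Gamma)$ with $|p-f_0(x)|\leq1$. Then
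\begin{equation}\label{child}
\lambda_j(p)|p|\asymp1/Y_0\quad\text{and}\quad\log\log|p|\asymp|y| .
\end{equation}
By~\eqref{bilip} we have $g^*_{\omega j}(D_p)\subset B(x,C_2/Y_0)\subset B(y,1)$, where $C_2$ does not depend on the constant $C_0$ of Lemma~\ref{many}. We take $C_0=4C_2$.

The children of $(\omega,y)$ are the pairs $(\omega j,\tilde y)$, where $x$ runs through $Z$ and $\tilde y$ through the corresponding set $\cY(p)$. To such a child we assign the \emph{piece} $g^*_{\omega j}(B(\tilde y,2))$, the \emph{size} $\lambda_j(p)$ and the \emph{weight} $(\card Z\cdot\card\cY(p))^{-1}$. The pieces are disjoint and the weights add up to $1$.

Suppose that a ball of radius $u\leq1$ meets a piece of size $\lambda\lesssim u$. We claim that
\begin{equation}\label{weight}
\text{the pieces meeting this ball have total weight}\ \lesssim u^\alpha .
\end{equation}
If $u\geq C_2/Y_0$, then the number of points of $Z$ involved is $\lesssim(uY_0)^d$, so the weight is $\lesssim u^d$. If $u<C_2/Y_0$, then only one point of $Z$ is involved. By~\eqref{bilip}, \eqref{prop} and~\eqref{child} the weight is then
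\[
\lesssim Y_0^{-d}\left(\frac u{\lambda|p|}\right)^\alpha\asymp Y_0^{\alpha-d}u^\alpha .
\]
This proves~\eqref{weight}. In particular, a child of size $\lambda$ has weight $\lesssim\lambda^\alpha$.

The compact sets $\varphi_\omega(\overline B(y,1))$ are nested according to the tree. Let $X$ be their limit set. Let $\nu$ be the probability measure on $X$ which gives to each of these sets the product of the weights on the way from the root to $(\omega,y)$.

Let $x\in X$, let $(\omega_n,y_n)$ be the corresponding vertices, and let $d_n$ be the product of the first $n$ sizes. By~\eqref{bilip} there is $C_3>1$ such that $\varphi_{\omega_n}$ multiplies distances in $B(y_n,2)$ by factors between $C_3^{-n}d_n$ and $C_3^nd_n$. Given a small $r>0$, let $n$ be maximal with $u:=C_3^nr/d_n\leq1$. Then $B(x,r)$ lies in $\varphi_{\omega_n}(B(y_n,2))$ and so meets no other set of generation $n$. Its preimage under $\varphi_{\omega_n}$ lies in a ball of radius $u$, and $u>d_{n+1}/(C_3d_n)$ by the choice of $n$. So~\eqref{weight} gives
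\[
\nu(B(x,r))\leq C^{n+1}d_n^\alpha u^\alpha\leq C_4^{n+1}r^\alpha .
\]
By~\eqref{child}, $|y_n|\to\infty$ uniformly in $x$, so the sizes tend to $0$ uniformly. As $r\leq d_n$, we get $n=o(\log(1/r))$. Lemma~\ref{frostman}, applied with exponents smaller than $\alpha$, yields $\dim X\geq\alpha$.

Finally we show that $X\subset\cA(f)$. Let $x\in X$. By~\eqref{child} and Lemma~\ref{chains} there is $c>0$ with $|f^{n+1}(x)|\geq\exp\exp(c|f^n(x)|)$ for large $n$. By~\eqref{MF} and since $|\Phi(y)|\asymp|y|$, we have $M(r,f)\leq\exp\exp(Cr)$ for large $r$. For large $n$ and $r$, the inequality $|f^n(x)|\geq(2C/c)r$ therefore implies $|f^{n+1}(x)|\geq(2C/c)M(r,f)$. Since $x$ escapes, induction shows that $x\in\cA(f)$. This completes the proof of Theorem~\ref{thm1}.\qed

\section{Proof of Theorem~\ref{thm2}}\label{proof2}
Put $K_n=K(f^n)\leq K(f)^n$ and $R_n=M^n(R,f)$, with $R=R_0$ large. Since $\log M(r,f)/\log r\to\infty$ by \cite[Lemma~3.4]{B06}, we have $(\log\log R_n)/n\to\infty$. If~\eqref{growth} holds, then $\log\log R_n$ grows faster than any geometric sequence. Under either hypothesis of the theorem we thus have
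\begin{equation}\label{fast}
\frac{\log\log R_n}{nK_n}\to\infty .
\end{equation}

\begin{lemma}\label{packing}
We have $\Dim\cA(f)=d$.
\end{lemma}
\begin{proof}
We use the closed sets
\[
A_n=\{x\colon|f^k(x)|\geq R_{n+k}\ \text{for all}\ k\geq0\}\subset\cA(f).
\]
They are non-empty because $\cA(f)$ is. By the maximum principle, $f^{-1}(A_{n+1})=A_n$, and $A_n$ is a decreasing intersection of closed sets without bounded components. So all components of $A_n$ are unbounded; cf.~\cite{BDF}. Fix $x_0\in A_0$, let $X_n$ be the component of $A_n$ containing $f^n(x_0)$, and let $X\subset A_0$ be the closure of $\bigcup_nf^{-n}(X_n)$. Note that $f(X_n)\subset X_{n+1}$.

Suppose that $\Dim\cA(f)<d$. By Lemma~\ref{baire} there are $z$ and $a>0$ such that $f^n(z)\in X_n$ for large $n$ and $X\cap B(z,8a)$ has upper box dimension less than $d$. In what follows $n$ is large, and constants are independent of $n$. Write $B_r=B(z,r)$ and
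\[
T_n(r)=\sup_{B_r}\log|f^n|,\qquad u=(\log|f^n|-T_n(a))^+,\qquad U(r)=\sup_{B_r}u .
\]
We first show that
\begin{equation}\label{slow}
U(3a)\lesssim K_n^c\quad\text{for some}\ c>0 .
\end{equation}

Fix $p\in(d-1,d)$. Let $3a\leq r<r''\leq4a$ and $r'=(r+r'')/2$. By the maximum principle, $u$ takes a value at least $U(r)$ on every sphere $\partial B_s$ with $r<s<r'$. We apply the Sobolev embedding on these spheres, and then the Poincar\'e inequality, noting that $u=0$ in $B_a$. This gives
\begin{equation}\label{morrey}
(r'-r)U(r)^p\lesssim\int_{B_{r'}}(|\nabla u|^p+u^p)\lesssim\int_{B_{r'}}|\nabla u|^p .
\end{equation}

Let $0<t<a$. If $\dist(x,X)\geq4t$, then $f^n$ omits $X_n$ in $B(x,4t)$. By Lemma~\ref{osc} the oscillation of $u$ in $B(x,2t)$ is $\lesssim K_n$. Lemma~\ref{cacc}, applied to $u$ minus its infimum in this ball, gives $\int_{B(x,t)}|\nabla u|^d\lesssim K_n^{d+2}$. Hence the $L^p$ norm of $\nabla u$ over the set of these points in $B_{r'}$ is $\lesssim K_n^2/t$.

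The rest of $B_{r'}$ has measure at most a constant times a positive power of $t$, by the assumption on the box dimension. By H\"older's inequality and Lemma~\ref{cacc}, the $L^p$ norm of $\nabla u$ over this set is $\lesssim t^\eta K_n^2U(r'')/(r''-r)$ for some $\eta>0$. With~\eqref{morrey} we obtain
\[
U(r)\leq\frac{CK_n^2}{(r''-r)^2}\left(\frac1t+t^\eta U(r'')\right).
\]
We choose $t^\eta$ as a small multiple of $(r''-r)^2/K_n^2$. Then
\[
U(r)\leq\frac12U(r'')+C\left(\frac{K_n}{r''-r}\right)^c,
\]
where $c=2+2/\eta$. Iterating this along the radii $4a-(3/4)^{i/c}a$, $i\geq0$, proves~\eqref{slow}.

Now consider $w=\log(1+T_n(3a)-\log^+|f^n|)\geq0$ in $B_{3a}$. The second part of Lemma~\ref{cacc} gives $\int_{B_{2a}}|\nabla w|^d\lesssim K_n^2$. Every sphere $\partial B_s$ with $a<s<2a$ contains a point where $\log|f^n|\geq T_n(a)$, and there $w\lesssim K_n$ by~\eqref{slow}. The Sobolev embedding on these spheres yields
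\[
\int_{B_{2a}\setminus B_a}w^d\lesssim K_n^d .
\]
So the part of $B_{2a}\setminus B_a$ where $w>nK_n$ has measure $\lesssim n^{-d}$. By the Borel--Cantelli lemma and~\eqref{fast}, almost every $x\in B_{2a}\setminus B_a$ satisfies
\[
\log^+|f^n(x)|\geq T_n(3a)-e^{nK_n}\geq\frac12\log R_n\geq\log R_{n-1}
\]
for all large $n$. Thus $\cA(f)$ has positive measure, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose that $\dim\cJ(f)<d-1$. A closed set of this size does not separate $\R^d$, so $U=\R^d\setminus\cJ(f)$ is connected. It is also invariant. We have to exclude the existence of a point $x\in\cA(f)\cap U$.

Suppose first that $f$ is uniformly quasiregular. By normality and the quasiregular version of Hurwitz's theorem~\cite{Miniowitz}, $f^n\to\infty$ locally uniformly in $U$. Harnack's inequality along a curve from $x$ to $f(x)$ gives $\log|f^{n+1}(x)|\leq C\log|f^n(x)|$ for large $n$. Hence $\log\log|f^n(x)|=O(n)$, contrary to~\eqref{fast}.

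Suppose next that~\eqref{growth} holds. Then $\cJ(f)=\partial\cA(f)$ by \cite[Theorem~1.2]{BFN}, so $U\subset\cA(f)$. But it is shown in the proof of \cite[Theorem~1.2]{BT} that under~\eqref{growth} the complement of $\cJ(f)$ cannot be a connected subset of $\cA(f)$.

Thus $\cA(f)\subset\cJ(f)$. The remaining assertions follow from Lemma~\ref{packing}, from $\Dim\geq\dim$, and from the fact that $\cA(f)$ contains continua.
\end{proof}

\begin{remark}\label{defs}
Let $f$ be uniformly quasiregular and of transcendental type. By Miniowitz's version of Montel's theorem~\cite{Miniowitz}, the forward orbit of a neighborhood of a point of non-normality omits only finitely many points. The orbit of a small neighborhood of any other point omits the whole set of non-normality. We have just shown that this set has positive dimension, and hence positive capacity. So the two definitions of $\cJ(f)$ in Section~\ref{intro} agree.
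\end{remark}

\begin{thebibliography}{99}
\bibitem{Baker} I. N. Baker, The domains of normality of an entire function. Ann. Acad. Sci. Fenn. Ser. A I Math. 1 (1975), 277--283.
\bibitem{B06} W. Bergweiler, Fixed points of composite entire and quasiregular maps. Ann. Acad. Sci. Fenn. Math. 31 (2006), 523--540.
\bibitem{B12} W. Bergweiler, On the packing dimension of the Julia set and the escaping set of an entire function. Israel J. Math. 192 (2012), 449--472.
\bibitem{BDF} W. Bergweiler, D. Drasin and A. Fletcher, The fast escaping set for quasiregular mappings. Anal. Math. Phys. 4 (2014), 83--98.
\bibitem{BFN} W. Bergweiler, A. Fletcher and D. A. Nicks, The Julia set and the fast escaping set of a quasiregular mapping. Comput. Methods Funct. Theory 14 (2014), 209--218.
\bibitem{BN} W. Bergweiler and D. A. Nicks, Foundations for an iteration theory of entire quasiregular maps. Israel J. Math. 201 (2014), 147--184.
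\bibitem{BT} W. Bergweiler and A. Tsantaris, Hausdorff dimension in quasiregular dynamics. arXiv:2205.03626.
\bibitem{Bishop15} C. J. Bishop, Constructing entire functions by quasiconformal folding. Acta Math. 214 (2015), 1--60.
\bibitem{Bishop18} C. J. Bishop, A transcendental Julia set of dimension 1. Invent. Math. 212 (2018), 407--460.
\bibitem{BuFN} J. Burkart, A. N. Fletcher and D. A. Nicks, Interpolating quasiregular power mappings. Trans. Amer. Math. Soc. 379 (2026), 1351--1370.
\bibitem{DS} D. Drasin and S. Sastry, Periodic quasiregular mappings of finite order. Rev. Mat. Iberoamericana 19 (2003), 755--766.
\bibitem{Falconer} K. Falconer, Fractal Geometry. Second edition, Wiley, Chichester, 2003.
\bibitem{FN} A. Fletcher and D. A. Nicks, Quasiregular dynamics on the $n$-sphere. Ergodic Theory Dynam. Systems 31 (2011), 23--31.
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, Nonlinear Potential Theory of Degenerate Elliptic Equations. Oxford University Press, 1993.
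\bibitem{IM} T. Iwaniec and G. Martin, Quasiregular semigroups. Ann. Acad. Sci. Fenn. Math. 21 (1996), 241--254.
\bibitem{McMullen} C. McMullen, Area and Hausdorff dimension of Julia sets of entire functions. Trans. Amer. Math. Soc. 300 (1987), 329--342.
\bibitem{Miniowitz} R. Miniowitz, Normal families of quasimeromorphic mappings. Proc. Amer. Math. Soc. 84 (1982), 35--43.
\bibitem{Nicks} D. A. Nicks, Uniformly quasiregular maps of $\R^n$ with Cantor Julia sets. arXiv:2607.22223.
\bibitem{NS} D. A. Nicks and D. J. Sixsmith, Periodic domains of quasiregular maps. Ergodic Theory Dynam. Systems 38 (2018), 2321--2344.
\bibitem{RempeStallard} L. Rempe and G. M. Stallard, Hausdorff dimensions of escaping sets of transcendental entire functions. Proc. Amer. Math. Soc. 138 (2010), 1657--1665.
\bibitem{Rickman} S. Rickman, Quasiregular Mappings. Springer, Berlin, 1993.
\bibitem{RipponStallard} P. J. Rippon and G. M. Stallard, Dimensions of Julia sets of meromorphic functions. J. London Math. Soc. (2) 71 (2005), 669--683.
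\bibitem{Stallard} G. M. Stallard, The Hausdorff dimension of Julia sets of entire functions IV. J. London Math. Soc. (2) 61 (2000), 471--488.
\bibitem{Vaisala} J. V\"ais\"al\"a, Lectures on $n$-Dimensional Quasiconformal Mappings. Lecture Notes in Math. 229, Springer, Berlin, 1971.
\end{thebibliography}
\end{document}
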